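\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\lr}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sI}{\mathcal I}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Higher ideles without smoothness}
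\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the smoothness hypothesis from Kerz's idelic description of the Kato--Saito class group and extend the description to all integral separated excellent schemes of finite dimension. The main step is a purity theorem for excellent regular local rings, ramified ones included. For regular arithmetic schemes, and more generally for regular schemes of finite type over an excellent ring, we also show that Parshin chains of length at most one suffice.
\end{abstract}

\maketitle

\section{Historical Background and Introduction}

\noindent
A ray class group of a number field can be written in three ways: as a cohomology group of a sheaf of units, as a quotient of the ideles, and as a group of ideals modulo principal ideals. Each description has been carried over to an integral scheme $X$ of dimension $d$ with a closed subscheme $D$, the modulus. Let $\sI$ be the ideal of $D$ and let $U=X-D$.

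Kato and Saito \cite{KS} based their class field theory on the group
\[
\C_\Nis(X,\sI)=H^d(X_\Nis,\sK^M_d(\OO_X,\sI)).
\]
Kerz \cite{Kerz} defined an idele class group $\C(X,D)$ by means of Parshin chains which stop when they first leave $D$. His main theorem \cite[Theorem 8.4]{Kerz} is an isomorphism
\begin{equation}\label{intro}
\C(X,D)\cong \C_\Nis(X,\sI)
\end{equation}
for $X$ proper and flat over a finite field or a ring of integers, provided that $U$ is \emph{smooth} over this base. Gupta and Krishna \cite[Theorem 3.8]{GK1} give a version for varieties over a field with $U$ regular. The third description is Wiesend's class group \cite{Wiesend}, which involves only closed points and curves.

\medskip

We prove \eqref{intro} whenever $U$ is \emph{regular}. No base is needed: $X$ can be any integral separated excellent scheme of finite dimension, and the weight $d$ of the Milnor sheaf can be replaced by any $n\ge d$. See Theorem~\ref{main}. For singular $U$ the formula \eqref{intro} is false, even if $U$ is normal. But Theorem~\ref{main} also shows that it becomes true for every $X$ and every $\sI\neq0$ once the chains are continued through the singular points.

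Smoothness entered the earlier work through Kato's purity theorem \cite{Kato}, which computes the top local cohomology of a Milnor $K$-sheaf and is part of the Gersten conjecture. In equal characteristic that conjecture is known \cite{KerzG}. For ramified regular local rings its analog in Quillen $K$-theory has recently been disproved \cite{Feld}, \cite{OAI}, so one needs an argument specific to the last terms of the Milnor complex. Ours is to embed the normalization of a curve as a divisor in a surface which is regular along it and \emph{finite} over the local ring, to move the curve on that surface, and to take norms. This gives purity for all excellent regular local rings (Theorem~\ref{purity}). In dimension two and low weight this is closely related to a result of van der Kallen \cite{vdK}. The idea of making a cycle regular in an auxiliary family and pushing it down was suggested by work of Koll\'ar and Voisin \cite{KV}.

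\medskip

The same surfaces help with a problem posed in \cite[Section 7]{Kerz}, namely to describe the kernel of the map from Wiesend's class group to $\C(X,D)$. For regular $X$ of finite type over an excellent ring we show in Theorem~\ref{wiesend} that the kernel is generated by the modulus conditions on curves, and that Zariski cohomology gives the same class group as Nisnevich cohomology. This holds in all weights $n\geq d$ and, which is our main concern, in mixed characteristic. In weight $d$ it identifies $\C(X,D)$ with the Chow group with modulus of Kerz and Saito \cite{KeS}. That identification was obtained for smooth surfaces over a field in \cite{BKS} and for smooth projective varieties over a finite field in \cite{GK2}. A cycle map over any field, for divisors with simple normal crossing support, is constructed in \cite{RS}. We do not prove an analog of Theorem~\ref{wiesend} for singular $X$.

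\medskip

Section~2 contains two examples. Sections~3 and~4 collect facts on symbols and recall Kerz's definitions. Purity is proved in Section~5 and the comparison theorem in Section~6, where we follow Kerz's strategy. Sections~7 and~8 treat Wiesend's class group, and Section~9 draws consequences for class field theory.

\section{Some motivation: singular curves versus singular schemes}

\noindent
Singular curves on a regular scheme can be moved. Consider the cusp $y^2=x^3$ in $A=k[[x,y]]$, with normalization $k[[T]]$. The ring $S=k[[T,y]]$, with $x=T^2$, is finite over $A$, and the normalized cusp is its divisor $y=T^3$. The symbol $\{y-T^3,T\}$ has just two residues: $T$ on the cusp and $y^{-1}$ on the line $T=0$. Its norm therefore identifies a prime element on the cusp with a prime element on the line $x=0$. We shall see that the coefficient field plays no role here.

Singular points of the ambient scheme, however, cannot be ignored. Let $B$ be a plane elliptic curve over a finite field $k$ with $B(k)\ne0$, and let $X$ be the projective cone over $B$, a normal surface. For $D=0$ and $U=X$ Kerz's group is $\CH_0(X)$, which is generated by the vertex. The blow-up $\tilde X$ of the vertex is a $\mathbb P^1$-bundle over $B$. The pullback
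\[
H^2(X_\Nis,\sK_2^M)\lr H^2(\tilde X_\Nis,\sK_2^M)=\CH_0(\tilde X)=\Z\oplus B(k)
\]
is onto, since its image contains the classes of all points off the exceptional curve. So $H^2(X_\Nis,\sK^M_2)$ is not cyclic and \eqref{intro} fails. For this reason we shall always take $U$ regular, but allow $X-U$ to be larger than the support of the modulus.

\section{Milnor $K$-groups}

\noindent
We write $K_r$ for Milnor $K$-groups and use residues and norms as in \cite[Chapter 7]{GS}. Throughout this section $V$ is a semi-local principal ideal domain with radical $J\neq0$ and quotient field $E$, and $r\ge1$.

\begin{defi}
For an ideal $0\ne\fa\subset J$ define subgroups of $K_r(E)$ by
\[
K_r(V,\fa)=\{1+\fa,V^\times,\dots,V^\times\},\qquad L_r(V,\fa)=\{1+\fa,E^\times,\dots,E^\times\}.
\]
\end{defi}

Results of the following kind go back to \cite[Proposition 2]{Kato} and \cite{KS}. We prove the exact forms we need. Only Lemma~\ref{filt}(i) is used for the comparison theorem.

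\begin{lem}\label{filt}\mbox{}
\begin{itemize}
\item[(i)] $L_r(V,J^{r(e+1)})\subset\{1+J^e,\dots,1+J^e\}$ for $e\ge1$.
\item[(ii)] If $V$ is local, then $L_r(V,\fa J)\subset K_r(V,\fa)$.
\end{itemize}
\end{lem}

\begin{proof}
For nonzero $a,b\in J$ the elements $\frac{1-b}{1-ab}$ and $\frac{b(1-a)}{1-ab}$ have sum $1$. Expanding the Steinberg relation gives
\[
\{1-ab,b\}=\Big\{\frac{1-ab}{1-a},\frac{1-b}{1-ab}\Big\}\in\{1+aV,1+bV\}.
\]
The group $E^\times$ is generated by the $b$ all of whose valuations lie in $\{e,e+1\}$. Hence $\{1+J^m,E^\times\}\subset\{1+J^{m-e-1},1+J^e\}$ for $m>e+1$, and (i) follows by iteration. For (ii) take $b$ prime and $a\in\fa$, and note that $K_{r-1}(E)$ is generated by symbols in which at most one entry is $b$ and the others are units.
\end{proof}

\begin{lem}\label{approx}
Let $V_i$ be the henselizations, or the completions, of $V$ at its maximal ideals, with quotient fields $E_i$. Then
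\[
K_r(E)/K_r(V,\fa)\cong\bigoplus_i K_r(E_i)/K_r(V_i,\fa V_i).
\]
\end{lem}

\begin{proof}
We first prove this with $L_r(\cdot,\cdot)$ in place of $K_r(\cdot,\cdot)$. By weak approximation $E^\times/(1+\fa)=\prod G_i$, where $G_i=E_i^\times/(1+\fa V_i)$. Let $x\in E$ be close to $0$ at $i$ and close to $1$ at all $j\ne i$. Then the class of $x$ lies in $G_i$ and that of $1-x$ lies in $\prod_{j\ne i}G_j$. These two classes can be prescribed arbitrarily, subject to having large valuations, and such classes generate the two groups. So $\{G_i,G_j\}=0$ modulo $L_2(V,\fa)$ for $i\neq j$.

Next take $x$ close to a given $x_i\in E_i-\{0,1\}$ and close to $0$ at the other places. This shows that the inclusion of $G_i$ respects the Steinberg relations of $E_i$. The resulting maps $K_r(E_i)/L_r(V_i,\fa V_i)\to K_r(E)/L_r(V,\fa)$ add up to an inverse of the natural map.

Finally, apply this to a power of $J$ so high that the groups $L_r$ lie in $K_r(V,\fa)$ and $K_r(V_i,\fa V_i)$, using Lemma~\ref{filt}(i). Modulo these groups $K_r(V,\fa)$ maps onto $\bigoplus K_r(V_i,\fa V_i)$ by the Chinese remainder theorem.
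\end{proof}

\begin{prop}\label{norm}
Suppose that $V$ is finite over a discrete valuation ring $A\subset V$, and let $\pi\ne0$ be a nonunit of $A$. Then the norm $\N$ maps $K_r(V,\pi V)$ into $K_r(A,\pi A)$.
\end{prop}

\begin{proof}
By Lemma~\ref{approx} and base change for norms we may assume that $A$ and $V$ are complete and local. Let $k\subset k'$ be the residue fields and $F$ the quotient field of $A$.

Suppose first that $V/A$ is unramified. The rule
\[
\bar x\,d\log\bar y_2\wedge\dots\wedge d\log\bar y_r\longmapsto\{1+\pi x,y_2,\dots,y_r\}
\]
defines a surjection $\Omega^{r-1}_{k'}\to K_r(V,\pi V)/L_r(V,\pi J)$, see \cite[Lemma 4.2]{BK}. Since $\Omega^{r-1}_{k'}=k'\otimes_k\Omega^{r-1}_k$ we get
\[
K_r(V,\pi V)=\{1+\pi V,A^\times,\dots,A^\times\}+L_r(V,\pi J).
\]
The projection formula takes care of the first summand. By a theorem of Kato \cite[Theorem 1.1]{Morrow} the norm maps the second into $L_r(A,\pi\fm_A)$, and Lemma~\ref{filt}(ii) applies.

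In general write $V=A[T]/\fq$ with $T=(T_1,\dots,T_l)$. Lift a generating symbol $\alpha=\{u_1,\dots,u_r\}$ to polynomials $u_i$ with $u_1\in1+\pi A[T]$, and put $u=u_1\cdots u_r$. For a quotient $B$ of $A[T]$ which is finite over $A$ and in which $u$ is a unit, set
\[
\nu(B)=\sum_{x\in\Spec (B\otimes F)}\mathrm{length}(B_x)\,\N_{k(x)/F}\{u_1,\dots,u_r\}.
\]
Then $\nu(V)=\N\alpha$, and we have shown that $\nu(B)\in K_r(A,\pi A)$ if $B$ is \'etale.

Fix $e>\deg u+1$ so large that $\fq$ is generated in degrees $<e-1$ and contains, for each $j$, a monic polynomial in $T_j$ of degree $e$. Assume that $k$ is infinite. Let $g_j$ be the sum of this polynomial and a general element of $\fq$ of degree $<e$, and let $g_j'=g_j+u\ell_j$ with $\ell_j$ general of degree $\le1$. Here ``general'' refers to the parameters modulo $\fm_A$. The algebras
\[
B_j=A[T]/(g_1',\dots,g_j',g_{j+1},\dots,g_l),\qquad 0\le j\le l,
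\]
are finite and free. At the closed point $z$ of $\Spec V$ the ideal $\fq$ needs $l$ generators, so the $g_j$ generate it there. The elements of $\fq$ of degree $<e$ span the $1$-jets at each point of $\mathbb A^l_k-\{z\}$, and the polynomials $u\ell$ do so wherever $u\neq0$. The usual Bertini dimension count therefore shows that $u$ is a unit in $B_0$, hence in every $B_j$, that $B_0=V\times B'$ with $B'$ \'etale, and that $B_l$ is \'etale.

Consider the affine curve over $F$ defined by the $l-1$ equations common to $B_{j-1}$ and $B_j$. On it the function $g_j'/g_j$ takes the value $1$ at infinity and at the zeros of $u$. Weil reciprocity for $\{g_j'/g_j,u_1,\dots,u_r\}$, summed over the components with their multiplicities, gives $\nu(B_{j-1})=\nu(B_j)$. Thus $\N\alpha=\nu(B_l)-\nu(B')\in K_r(A,\pi A)$.

If $k$ is finite, the general choices can be made after an unramified base change of any sufficiently large degree $\delta$. Taking norms back gives $\delta\,\N\alpha\in K_r(A,\pi A)$, and we use two coprime values of $\delta$.
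\end{proof}

\section{Parshin chains and class groups}\label{chains}

\noindent
Let $\Sch$ be the class of reduced separated excellent noetherian schemes of finite dimension whose local rings are equidimensional. The last condition is automatic for integral schemes. The class $\Sch$ is stable under passing to open subschemes, local rings and their henselizations. We write $X^c$ for the set of points of codimension $c$, and $W^c=W\cap X^c$ for $W\subset X$.

Fix $X\in\Sch$ of dimension $d\ge1$, an integer $n\ge d$, a coherent ideal $\sI$, and a dense \emph{regular} open subscheme $U$ with $\sI|_U=\OO_U$. Put $Z=X-U$. Inverse images of $U$, $Z$ and $\sI$ are denoted by the same letters.

We use the lifted chains of \cite{Kerz}. For the empty chain put $X_\emptyset=X$. If $P$ is a chain and $p\in X_P$, then $(P,p)$ is a chain, $X_{(P,p)}$ is the henselization of $X_P$ at $p$, and $k(P,p)=k(p)$.

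\begin{defi}\mbox{}
\begin{itemize}
\item A boundary chain is a chain $(p_0,\dots,p_{s-1})$, possibly empty, in which $p_i$ has codimension $d-i$ and lies in $Z$.
\item A Parshin chain of length $s\geq0$ is a chain $(P,p)$, where $P$ is a boundary chain with $s$ members and $p\in X_P^{d-s}$ lies in $U$.
\item A $Q$-chain of length $s\ge1$ is a chain $(P,p)$, where $P$ is a boundary chain with $s-1$ members and $p\in X_P^{d-s}$ lies in $U$.
\end{itemize}
For a Parshin chain or $Q$-chain $R$ of length $s$ put $K(R)=K_{n-d+s}(k(R))$.
\end{defi}

If $R=(P,p)$ is a Parshin chain of positive length, the normalization $V_R$ of $\OO(X_P)/p$ is a henselian discrete valuation ring of $k(R)$.

Let $(P,y)$ be a $Q$-chain and let $x\in X_P$ run through the immediate specializations of $y$. For $x\in U$ we have the residue map $K(P,y)\to K(P,x)$. For $x\in Z$ we have the restriction maps $K(P,y)\to K(P,x,y')$, where $y'\in X_{(P,x)}$ lies over $y$. Let $Q$ be the sum of all these maps.

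\begin{defi}
Put
\[
\C(U\subset X)=\coker\Big[\bigoplus_{Q\text{-chains}}K(R)\stackrel{Q}{\lr}\bigoplus_{\text{Parshin chains}}K(R)\Big].
\]
For a boundary chain $P$ with $d$ members, $X_P=\Spec A$ has dimension one, and $\ker[K_n(A)\to K_n(A/\sI)]$ maps to $\bigoplus_{\eta\in X_P^0}K(P,\eta)$. The idele class group $\C(U\subset X,\sI)$ is the quotient of $\C(U\subset X)$ by all these images.
\end{defi}

If $X$ is normal, $\sI$ is the ideal of a divisor $D$ and $U=X-D$, this is Kerz's group $\C(X,D)$ for the dimension function $n-\mathrm{codim}$, and we use that notation. The extension to closed subschemes $D$ is that of \cite[Section 3]{GK1}. The chains of length zero give a map
\[
\iota:\bigoplus_{x\in U^d}K_{n-d}(k(x))\lr\C(U\subset X,\sI).
\]

\section{Purity}

\noindent
On an excellent scheme the residue maps $\partial$ between the Milnor $K$-groups of the points form a complex \cite[Section 1]{Kato}. For a finite morphism the norms define a map of these complexes.

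\begin{theo}\label{purity}
Let $(A,\fm,k)$ be an excellent regular local ring of dimension $c\ge2$ and let $q\ge0$. Then
\[
\bigoplus_{\dim A/z=2}K_{q+2}(k(z))\lr\bigoplus_{\dim A/y=1}K_{q+1}(k(y))\lr K_q(k)\lr0
\]
is exact.
\end{theo}

The proof rests on the following construction.

\begin{lem}\label{surface}
Let $A$ be as above and $t\in\fm-\fm^2$. Let $V$ be a finite $A$-algebra which is a normal domain of dimension one. Then there are a finite $A$-algebra $S$ which is a domain of dimension two, and $\phi\in S$ with $S/\phi\cong V$, such that for each maximal ideal $z\ni\phi$ the ring $S_z$ is regular of dimension two and $t\notin z^2S_z$.
\end{lem}

\begin{proof}
Write $V=A[T_1,\dots,T_l]/\fq$ and let $z_i$ be the maximal ideals containing $\fq$. The polynomial ring is regular of dimension $c+l$ at $z_i$. The class of $t$ in $z_i/z_i^2$ is nonzero, and the image of $\fq$ is a hyperplane because $V$ is regular. The map $\fq\to\bigoplus_i\fq/z_i\fq$ is onto. So we can choose $h_1,\dots,h_{c+l-2}\in\fq$ which together with $t$ are linearly independent in every $z_i/z_i^2$.

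Note that $c+l-2\ge l$. For $j\le l$ choose a monic polynomial $F_j(T_j)\in\fq$ and replace $h_j$ by $h_j+F_j^e$, where $e>\max(1,\deg h_j)$. This does not change $h_j$ modulo $\fq^2$, and its form of highest degree is now a power of $T_j$. Hence $S'=A[T]/(h_1,\dots,h_{c+l-2})$ is finite over $A$. It is regular of dimension two at each $z_i$, with $t$ a regular parameter.

Let $S$ be the quotient of $S'$ by the unique minimal prime contained in $\fq S'$. It has the same local rings at the $z_i$. The ideal $\fq S$ is invertible, hence principal, since $S$ is semi-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{purity}]
Let $G(A)$ be the cokernel of the first map, and let $t\in\fm-\fm^2$. We claim that $G(A)$ is generated by the summands with $t\in y$.

Given $y$, apply Lemma~\ref{surface} to the normalization $V$ of $A/y$. Each symbol of degree $q+2$ in the quotient field of $S$ gives a relation in $G(A)$, by taking the norms of its residues. Let $z_i$ be the maximal ideals containing $\phi$. A plane over any field contains at least three lines through the origin. So there is $\varpi_i\in z_i$, a unit at all other maximal ideals of $S$, such that both $(\phi,\varpi_i)$ and $(t,\varpi_i)$ are regular systems of parameters at $z_i$.

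The $\varpi_i$ restrict to the prime elements of $V$, and units of $V$ lift to units of $S$. Therefore $K_{q+1}(k(y))$ is generated by the restrictions of symbols $\{a_0,\dots,a_q\}$ whose entries are units of $S$ or pairwise different $\varpi_i$. The relation given by $\{\phi,a_0,\dots,a_q\}$ moves such a generator to the curves $\Spec S/\varpi_i$.

Now $S/\varpi_i$ is a discrete valuation ring with prime element $t$. So $K_{q+1}$ of its quotient field is generated by symbols $\{u_0,\dots,u_q\}$ and $\{t,u_1,\dots,u_q\}$ with $u_j\in S^\times$. The relation given by $\{\varpi_i,u_0,\dots,u_q\}$ kills the former. The relation given by $\{\varpi_i,t,u_1,\dots,u_q\}$ moves the latter into the locus $t=0$. This proves the claim.

Let $t_1,\dots,t_c$ be a regular system of parameters. For $c\ge3$ the claim says that $G(A/t_1)\to G(A)$ is onto. By induction $G(A)$ is generated by the single summand $y=(t_1,\dots,t_{c-1})$. The residue map $K_{q+1}(k(y))\to K_q(k)$ is onto, and its kernel is generated by symbols $\{u_0,\dots,u_q\}$ with $u_j\in A^\times$. Such a symbol is the boundary of $\{t_{c-1},u_0,\dots,u_q\}$ on the surface $t_1=\dots=t_{c-2}=0$.
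\end{proof}

\section{Comparison Theorem}\label{comparison}

\noindent
We keep the notation of Section~\ref{chains}. For later use we let $\tau$ be either the Zariski or the Nisnevich topology, and write $X_x$ for the localization or the henselization at $x$ accordingly. Let
\[
\sF=\sK^M_n(\OO_X,\sI)=\ker[\sK^M_n(\OO_X)\to\sK^M_n(\OO_X/\sI)]
\]
and put $H_x=H^c_x(X_x,\sF)$ for $x\in X^c$.

Cohomological dimension is bounded by Krull dimension in both topologies, see \cite[Section 1.2]{KS}. So the coniveau spectral sequence has $E_1^{p,q}=0$ for $q>0$. Its row $q=0$ is a complex $(\bigoplus_{x\in X^c}H_x,\partial)$, and
\begin{equation}\label{cousin}
\bigoplus_{y\in X^{d-1}}H_y\lr\bigoplus_{x\in X^d}H_x\lr H^d(X_\tau,\sF)\lr0
\end{equation}
is exact. The component $H_y\to H_x$ of $\partial$ is the sum of the maps $H_y\to H_{y'}\to H_x$ over the points $y'\in X_x$ above $y$. The localization sequence on $X_x$ gives
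\begin{equation}\label{local}
H_x=\begin{cases}\coker[\sF(X_x)\to\bigoplus_{\eta\in X_x^0}K_n(k(\eta))]&\text{if }c=1,\\[2pt]
H^{c-1}(X_x-\{x\},\sF)&\text{if }c\ge2.\end{cases}
\end{equation}

\begin{prop}\label{pur2}
For $x\in U^c$ there are isomorphisms $H_x\cong K_{n-c}(k(x))$ under which $\partial$ becomes the residue map. They are compatible with \'etale maps, with henselization and with the change of topology.
\end{prop}

\begin{proof}
For $c=0$ take the identity. For $c=1$ take the residue map, whose kernel is generated by symbols of units. For $c\ge2$, induction together with \eqref{cousin} and \eqref{local} identifies $H_x$ with the cokernel of the first map in Theorem~\ref{purity}, which is $K_{n-c}(k(x))$. The compatibilities follow inductively from those of the residue maps.
\end{proof}

\begin{coro}
If $X\in\Sch$ is regular of dimension $d$, then $H^d(X_\tau,\sK^M_d)\cong\CH^d(X)$ in both topologies.
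\end{coro}

In general Proposition~\ref{pur2} and \eqref{cousin} give a map
\[
\iota_\tau:\bigoplus_{x\in U^d}K_{n-d}(k(x))\lr H^d(X_\tau,\sF).
\]
The next two statements are variants of \cite[Theorem 2.5]{KS} and of the continuity and density results in \cite[Section 6]{Kerz}.

\begin{lem}\label{cont}
Let $x\in X^c$ with $c\ge1$, let $X_x=\Spec A$, and let $y\in X_x^{c-1}$ lie in $U$. Let $V$ be the normalization of $A/y$, with radical $J$, and put $r=n-c+1$. Then $\partial:K_r(k(y))\to H_x$ kills $L_r(V,J^m)$ for large $m$.
\end{lem}

\begin{proof}
It suffices to find an ideal $\fb\subset\fm_A$ with $\fb\not\subset y$ such that $\partial\{u_1,\dots,u_r\}=0$ whenever all $u_i\in1+\fb$. Indeed the image of $\fb$ in $V$ contains a power of $J$, so that Lemma~\ref{filt}(i) applies. For $c=1$ take the intersection of $\fm_A$, $\sI$ and the minimal primes other than $y$.

Let $c\ge2$. As $A_y$ is regular, there is a prime $z\subset y$ such that $A_y/z$ is a discrete valuation ring. Let $g\in A$ give a prime element of it. Let $w_1,\dots,w_a$ be the one-dimensional primes above $z$ which differ from $y$ and either contain $g$ or lie in $Z$. Put $\fb=\fm_A(w_1\cdots w_a)^e$ and consider $\beta=\{g,u_1,\dots,u_r\}\in H_z$.

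The boundary of $\beta$ vanishes at $w_j\in U$ because $u_1\equiv1$ there. It vanishes at $w_j\in Z$ by induction if $e$ is large, and $e$ does not depend on the $u_i$. At the remaining points other than $y$ all entries are units. Hence $\partial\beta=\pm\{u_1,\dots,u_r\}\in H_y$, and $\partial\partial\beta=0$ finishes the proof.
\end{proof}

\begin{prop}\label{move}
For $1\le c\le d$ the map $\bigoplus_{z\in U^{c-1}}H_z\to\bigoplus_{x\in Z^c}H_x$ is surjective.
\end{prop}

\begin{proof}
Let $x\in Z^c$. The group $H_x$ is generated by the images of the $H_y$ with $y\in X_x^{c-1}$. The points $y\in U$ suffice. This is clear for $c=1$, and otherwise follows from $\partial\partial=0$ and the proposition for $X_x$ and $c-1$.

So consider a symbol $\{a_1,\dots,a_r\}\in H_y$ with $y\in U$. Here $r=n-c+1\ge1$. Let $z\in X$ be the image of $y$. The normalization of $\overline{\{z\}}$ has finitely many points over $Z^c$. They define discrete valuations of $k(z)$, which are inequivalent since $X$ is separated. Choose $b_i\in k(z)^\times$ close to $a_i$ at the valuations which come from the normalization of $\OO(X_x)/y$, with $b_1$ close to $1$ at all the others. By Lemma~\ref{cont} the symbol $\{b_1,\dots,b_r\}$ has the required boundary at $x$, and boundary zero at the other points of $Z^c$.
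\end{proof}

We can now compare the class groups, locally and globally.

\begin{theo}\label{main}
Let $X\in\Sch$ have dimension $d\geq1$ and let $n\ge d$. Let $\sI$ be a coherent ideal and $U$ a dense regular open subscheme with $\sI|_U=\OO_U$. We use the Nisnevich topology.
\begin{itemize}
\item[(i)] For $x\in X^c$ with $c\ge2$ and $X'=X_x-\{x\}$ there is a canonical isomorphism
\[
\C(U\subset X',\sI)\cong H^c_x(X_x,\sK^M_n(\OO_X,\sI)).
\]
\item[(ii)] The map $\iota$ is surjective, and there is a unique isomorphism
\[
\C(U\subset X,\sI)\cong H^d(X_\Nis,\sK^M_n(\OO_X,\sI))
\]
which takes $\iota$ to $\iota_\Nis$.
\end{itemize}
In particular $\C(U\subset X,\sI)$ does not depend on $U$, and \eqref{intro} holds whenever $X-D$ is regular.
\end{theo}

\begin{proof}
By \eqref{local}, assertion (i) is assertion (ii) for $X'$. We prove (ii) by induction on $d$.

Sort the chains by their first member. If $d\ge2$ and $x\in Z^d$, the Parshin chains, $Q$-chains and modulus relations which begin with $x$ are exactly those of $X_x-\{x\}$. By induction they present $H_x$. If $d=1$, the Parshin chains and modulus relations beginning with $x$ present $H_x$ by \eqref{local}. For $x\in U^d$ the only chain beginning with $x$ is $(x)$, and $K(x)=H_x$ by Proposition~\ref{pur2}. There remain the $Q$-chains of length one, that is, the points $y\in U^{d-1}$. Under these identifications $Q$ restricts to $\partial$ on $H_y$, by the description of $\partial$ after \eqref{cousin} and the compatibility with $\iota$ in the induction hypothesis. Hence
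\[
\C(U\subset X,\sI)=\coker\Big[\bigoplus_{y\in U^{d-1}}H_y\stackrel{\partial}{\lr}\bigoplus_{x\in X^d}H_x\Big].
\]

In view of \eqref{cousin} we must see that the points of $Z^{d-1}$ give no further relations. There are no such points if $d=1$. Otherwise let $\xi\in\bigoplus_{y\in Z^{d-1}}H_y$. By Proposition~\ref{move} there is $\beta$ with $\partial\beta=\xi+\gamma$, where $\gamma$ is supported on $U^{d-1}$. Then $\partial\xi=-\partial\gamma$, as required.

Proposition~\ref{move} with $c=d$ shows that $\iota_\tau$ is surjective in either topology. This gives the surjectivity of $\iota$ and the uniqueness.
\end{proof}

\section{Localizing reciprocity laws}

\noindent
To construct homomorphisms out of the idele class group we shall need to pass from a global reciprocity law to a local one.

Let $Y$ be a normal integral scheme, separated and of finite type over an excellent ring, with function field $E$. Let $D$ be an effective Cartier divisor with ideal $\sI$. A \emph{branch} is a pair $b=(y,v)$, where $y$ is a prime divisor not contained in $D$ and $v$ is a point of codimension one of the normalization of $y$ which lies over $D$. Its \emph{center} is the image of $v$, a point of codimension two of $Y$.

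Let $r\ge2$ and let $G$ be an abelian group. Suppose that for each branch we are given a homomorphism $\theta_b:K_{r-1}(k(y))\to G$ which kills $K_{r-1}(\OO_v,\sI\OO_v)$. For $\sigma\in D\cap Y^2$ put
\[
\Theta_\sigma=\sum_{b\text{ with center }\sigma}\theta_b\circ\partial_y:\ K_r(E)\lr G.
\]

\begin{prop}\label{key}
Assume that $\sum_\sigma\Theta_\sigma=0$. Let $w\in D\cap Y^2$, and let $V$ be the semi-local ring of $Y$ at the generic points of the components of $D$ through $w$. Then $\Theta_w$ kills $K_r(V,\sI V)$.
\end{prop}

\begin{proof}
If $u$ is a unit at $y$, then $\partial_y\{u,\xi\}=\pm\{\bar u,\partial_y\xi\}$. With Lemma~\ref{filt}(ii) this shows that $\Theta_\sigma\{u,\xi\}=0$ for $\xi\in K_{r-1}(E)$ in each of the following cases:
\begin{itemize}
\item[(a)] $u\in1+\fm_\sigma^m$, with $m$ large depending on $\xi$;
\item[(b)] $u\in1+\sI\fm_\sigma$;
\item[(c)] $u\in1+\sI\OO_\sigma$, and $\xi$ is a symbol with at most one entry outside $\OO_\sigma^\times$.
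\end{itemize}
Fix $h_3,\dots,h_r\in V^\times$. For $f\in1+\sI V$ and $g\in V^\times$ put
\[
\langle f,g\rangle=\Theta_w\{f,g,h_3,\dots,h_r\}.
\]
We have to show that this pairing is zero. For $a\in V^\times$ let $\Gamma_a$ be the union of those prime divisors through $w$ which occur in $\mathrm{div}(a)$.

\smallskip
\emph{Step 1: $\langle f,g\rangle=0$ if $\Gamma_f$ and $\Gamma_g$ have no common component.}

Call $\sigma$ \emph{relevant} if it is the center of a branch with $\theta_b\ne0$. We may replace $Y$ by a normal scheme, proper and birational over $Y$ and isomorphic to it near $w$. Indeed the old branches are branches of the new scheme, and we put $\theta_b=0$ for the others. By Chow's lemma \cite[Corollary 2.6]{Conrad} we may thus assume that $Y$ is quasi-projective over the base ring. Next blow up the union of the primary components of the scheme $\Gamma_f\cap\Gamma_g$ at its points of codimension two other than $w$, and normalize. This separates $\Gamma_f$ and $\Gamma_g$ above these points. So no relevant point other than $w$ lies on both.

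We make one general observation. Let $a\in V^\times$, and let $\Sigma\subset D\cap Y^2-\{w\}$ be finite and disjoint from $\Gamma_a$. Let $B$ be the semi-local ring at $w$, $\Sigma$ and all generic points of $D$. The part of $\mathrm{div}(a)$ supported on $\Gamma_a$ is locally principal on $\Spec B$, so it is the divisor of some $\tilde a$. Then $\tilde a/a$ is a unit at $w$, and $\tilde a$ is a unit at $\Sigma$ and at the generic points of $D$. After multiplying by a unit of $B$ we have, for any prescribed $m$,
\begin{equation}\label{adjust}
\tilde a/a\in1+\fm_w^m,\qquad \tilde a\in1+\fm_\sigma^m\quad(\sigma\in\Sigma).
\end{equation}

We now change the entries of the symbol in turn. First, by (a) and the observation with $\Sigma=\emptyset$, we may assume that the $h_i$ are units at all generic points of $D$.

Second, let $\Sigma_1$ be the finite set of relevant points other than $w$ on $\Gamma_g$, and apply the observation to $f$ and $\Sigma_1$. Since $B$ is normal, $B/\sI B$ has no embedded primes. The class of $\tilde f$ in its total quotient ring is a unit of $B/\sI B$, because this holds locally: at $w$ it equals the class of $\tilde f/f$. Divide $\tilde f$ by a lift of this unit to $B^\times$. Then $\tilde f\equiv1$ modulo $\sI$ at all generic points of $D$, hence at every point of $D$ where $\tilde f$ is regular. Likewise $\tilde f/f\in1+\sI\OO_w$. Multiplying by an element of $1+\sI B$ we achieve
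\[
\tilde f/f\in1+\sI\fm_w,\qquad\tilde f\in1+\sI\fm_\sigma\quad(\sigma\in\Sigma_1).
\]

Third, let $\Sigma_2$ be the finite set of relevant points outside $\Sigma_1\cup\{w\}$ at which $\tilde f$ or some $h_i$ is not a unit. It is disjoint from $\Gamma_g$. Choose $\tilde g$ satisfying \eqref{adjust} for $g$, $\Sigma_2$ and large $m$.

Put $\beta=\{\tilde f,\tilde g,h_3,\dots,h_r\}$. Then $\Theta_w(\beta)=\langle f,g\rangle$ by (a) and (b). Moreover $\Theta_\sigma(\beta)$ vanishes on $\Sigma_1$ by (b), on $\Sigma_2$ by (a), and at all other relevant $\sigma\ne w$ by (c). The reciprocity law gives $\langle f,g\rangle=0$.

\smallskip
\emph{Step 2: the general case.}

Let $y\not\subset D$ be a prime divisor through $w$. For $f\in1+\sI V$ choose $g\in V^\times$ with $v_y(g)=1$ and with valuation zero at the other components of $\Gamma_f$. By Step~1, $\epsilon_y(f)=\langle f,g\rangle$ does not depend on $g$, is additive in $f$, and vanishes if $v_y(f)=0$. Again by Step~1 we have $\langle f,g\rangle=\sum_yv_y(g)\epsilon_y(f)$ for arbitrary $g$. So it suffices to find, for each $y$, one $f$ with $v_y(f)=-1$ and $\epsilon_y(f)=0$.

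Let $\sI\OO_w=(\pi)$. As $\OO_w$ is a Krull domain, there is $a\in E$ whose only pole on $\Spec\OO_w$ is a simple pole at $y$. Put $f=1+\pi a$. Choose $\lambda\in\fm_w\cap V^\times$ with $v_y(\lambda)=0$. The function $1-\lambda f\in V^\times$ has a simple pole at $y$ and is a unit at the zeros of $f$, so $\langle f,1-\lambda f\rangle=-\epsilon_y(f)$. The Steinberg relations for $\lambda f$ and $\lambda$ give
\[
\{f,1-\lambda f\}=\{f',\lambda\},\qquad f'=\frac{1-\lambda f}{1-\lambda}\in1+\sI V.
\]
The function $f'$ is a unit at the generic points of $\Gamma_\lambda$. Hence $\langle f',\lambda\rangle=0$ by Step~1.
\end{proof}

\section{Wiesend's class group}

\noindent
From now on $X\in\Sch$ is regular and connected of dimension $d\ge1$, $D$ is an effective divisor with ideal $\sI$, and $U=X-D$. As before $n\ge d$. For a Parshin chain $R$ of length $s\ge1$ put
\[
K(R,D)=K_{n-d+s}(V_R,\sI V_R)\subset K(R).
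\]
Thus $\C(X,D)$ is the quotient of $\C(U\subset X)$ by the $K(R,D)$ with $R$ of length $d$.

\begin{defi}
Wiesend's class group $\C_W(U)$ is defined like $\C(U\subset X)$, using only chains of length at most one. Let $\C_W(X,D)$ be its quotient by the $K(R,D)$ with $R$ of length one.
\end{defi}

For $y\in U^{d-1}$ let $V_y$ be the semi-local ring of the normalization of $\overline{\{y\}}$ at the points over $D$. Lemma~\ref{approx} gives
\begin{equation}\label{chow}
\C_W(X,D)=\coker\Big[\bigoplus_{y\in U^{d-1}}K_{n-d+1}(V_y,\sI V_y)\stackrel\partial\lr\bigoplus_{x\in U^d}K_{n-d}(k(x))\Big],
\end{equation}
where the summand means $K_{n-d+1}(k(y))$ if there are no such points. For $n=d$ this is the Chow group of zero-cycles with modulus.

\begin{theo}\label{wiesend}
If $X$ is of finite type over an excellent ring, then there are natural isomorphisms
\[
\C_W(X,D)\cong H^d(X_\Zar,\sK^M_n(\OO_X,\sI))\cong H^d(X_\Nis,\sK^M_n(\OO_X,\sI))\cong\C(X,D).
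\]
In particular the kernel of $\C_W(U)\to\C(X,D)$ is generated by the $K(R,D)$ with $R$ of length one.
\end{theo}

We first sharpen Lemma~\ref{cont}. The notation is that of Section~\ref{comparison}, in either topology.

\begin{lem}\label{sharp}
Let $x\in D\cap X^c$, $X_x=\Spec A$ and $\sI A=(\pi)$. Let $V$ be a normal domain of dimension one, finite over $A$, whose generic point maps to a point $y\in U$. Then, with $r=n-c+1$, the composite
\[
K_r(V,\pi V)\stackrel{\N}{\lr}K_r(k(y))\stackrel\partial\lr H_x
\]
is zero.
\end{lem}

\begin{proof}
For $c=1$ this is Proposition~\ref{norm}. For $c\ge2$ take $S$ and $\phi$ as in Lemma~\ref{surface}, and let $z\in X_x$ be the image of the generic point of $\Spec S$. Lift a generating symbol $\alpha=\{u_1,\dots,u_r\}$ so that $u_1\in1+\pi S$ and $u_i\in S^\times$. Put $\beta=\{\phi,u_1,\dots,u_r\}$, and consider $\N\beta\in H_z$. The part of $\partial\N\beta$ on $U$ is $\pm\N\alpha$.

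Let $w\in X_x^{c-1}$ lie in $D$, and let $\tilde S$ be the normalization of $S$. Then $\tilde S\otimes_A\OO(X_w)$ is a product of normal domains $V'$ of dimension one, finite over $\OO(X_w)$. The element $\phi$ is a unit in each $V'$, because the curve $\phi=0$ does not lie over $D$. So $\beta$ maps into $K_{r+1}(V',\pi V')$. By base change for norms and induction, the component of $\partial\N\beta$ at $w$ vanishes. Now $\partial\partial\N\beta=0$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wiesend}]
By Lemma~\ref{sharp} and \eqref{chow}, the surjections $\iota_\Zar$ and $\iota_\Nis$ factor through $G=\C_W(X,D)$. With Theorem~\ref{main} we obtain surjections
\[
G\lr H^d(X_\Zar,\sF)\lr H^d(X_\Nis,\sF)\cong\C(X,D).
\]
It remains to construct a left inverse of the composite. For this we define maps $\theta_R:K(R)\to G$ for all Parshin chains $R$, such that
\begin{itemize}
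\item[(1)] $\theta_R$ kills $K(R,D)$ if $R$ has positive length;
\item[(2)] $\sum\theta_R$ kills the image of $Q$.
\end{itemize}
In length at most one we take the tautological maps. Suppose that $1\le s<d$ and that the construction has been made in lengths $\le s$, with (2) holding for $Q$-chains of length $\le s$.

Let $(P,z)$ be a $Q$-chain of length $s+1$ and put $r=n-d+s+1\geq2$. The normalization $S$ of $\OO(X_P)/z$ is a henselian local domain of dimension two. Let $V$ be its semi-localization at the height one primes containing $\sI$. The henselizations of $V$ are the rings $V_R$ for the Parshin chains $R=(P,p,z')$ with $z'$ over $z$. Each Parshin chain of length $s+1$ arises in this way from exactly one $(P,z)$. Define
\[
\Phi:K_r(k(z))\lr G,\qquad\Phi(\beta)=\sum_{y\in X_P^{d-s}\cap U}\theta_{(P,y)}(\partial_y\beta).
\]
We claim that $\Phi$ kills $K_r(V,\sI V)$. Granting this, Lemma~\ref{approx} shows that $-\Phi$ factors through $\bigoplus_RK(R)/K(R,D)$. Its components are maps $\theta_R$ satisfying (1) and (2), and the induction continues.

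To prove the claim let $\beta$ be a generating symbol of $K_r(V,\sI V)$. Let $P'$ be $P$ without its last member, and let $z_0\in X_{P'}$ be the image of $z$. Normalization commutes with henselization, so $S$ is the henselization of a local ring of the normalization of $\overline{\{z_0\}}$. The entries of $\beta$ lie in the function field $E$ of a connected affine \'etale neighborhood. Let $Y$ be the normalization of $\overline{\{z_0\}}$ in $E$. It is finite over $X_{P'}$, hence separated and of finite type over an excellent ring. It contains the neighborhood as an open subscheme, so $S=\OO^h_{Y,w}$ for a point $w$ of codimension two.

Let $b=(y,v)$ be a branch of $Y$ and let $y_0\in X_{P'}$ be the image of $y$. The henselization $k(y)_v$ is a finite extension of $k(R)$, where $R=(P',p,y_0')$ is the Parshin chain of length $s$ determined by the restriction of $v$ to $k(y_0)$. Let $\theta_b$ be restriction to $k(y)_v$ followed by $\theta_R\circ\N$. By (1) and Proposition~\ref{norm} it kills $K_{r-1}(\OO_v,\sI\OO_v)$.

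For $\xi\in K_r(E)$ we compute, using the compatibility of norms with residues and base change, and then (2) for the $Q$-chains $(P',y_0)$:
\begin{align*}
\sum_b\theta_b(\partial_y\xi)&=\sum_{y_0\in U}\ \sum_{R=(P',p,y_0')}\theta_R(\partial_{y_0}\N_{E/k(z_0)}\xi)\\
&=-\sum_{x\in X_{P'}^{d-s+1}\cap U}\theta_{(P',x)}\Big(\sum_{y_0\in U}\partial_x\partial_{y_0}\N_{E/k(z_0)}\xi\Big)=0.
\end{align*}
The inner sums vanish because every generization of a point of $U$ lies in $U$. So Proposition~\ref{key} applies to $Y$ and gives $\Theta_w(\beta)=0$. Finally, the branches with center $w$ correspond to the height one primes of $S$ not containing $\sI$, and the residue fields of these primes are the $k(y)_v$. Hence $\Phi(\beta)=\Theta_w(\beta)=0$.
\end{proof}

\section{Class field theory}

\noindent
We end with two consequences in weight $n=d$. The first gives the Kato--Saito group the functoriality of a fundamental group. For smooth projective varieties over a perfect field it is \cite[Conjecture 1.7]{GK2}.

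\begin{coro}[Functoriality]
Let $f:X'\to X$ be a proper morphism of regular connected schemes of positive dimension, separated and of finite type over $\Z$ or over a field. Let $D$ and $D'$ be effective divisors with ideals $\sI$ and $\sI'$, such that $\sI'\subset\sI\OO_{X'}$. Then pushforward of zero-cycles induces a homomorphism
\[
f_*:\C_\Nis(X',\sI')\lr\C_\Nis(X,\sI).
\]
It is bijective if $\sI'=\sI\OO_{X'}$ and $f$ is an isomorphism over $X-D$.
\end{coro}

\begin{proof}
By Theorem~\ref{wiesend} we may use the presentation \eqref{chow}. If a curve is contracted by $f$, its principal divisors push forward to zero. Otherwise it is finite over its image, and the norm of a function congruent to $1$ modulo $\sI'$ is congruent to $1$ modulo $\sI$. In the last assertion the two presentations coincide.
\end{proof}

Now let $X$ be regular and proper over $\Z$. If its function field has characteristic zero, assume that it contains a totally imaginary number field. The reciprocity maps of the higher local fields $k(R)$ define a homomorphism $\rho:\C(U\subset X)\to\pi_1^{ab}(U)$. It is continuous, in the sense that for each continuous character $\chi:\pi_1^{ab}(U)\to\mathbb Q/\Z$ the map $\chi\rho$ factors through some $\C(X,mD)$. See \cite[Section 3]{KS} and \cite[Sections 5 and 9]{Kerz}. The following statement extends the comparison of conductors in \cite{GK2} from projective varieties over finite fields to arithmetic schemes.

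\begin{coro}[Conductors]
The following are equivalent.
\begin{itemize}
\item[(i)] $\chi\rho$ kills $K(R,D)$ for all Parshin chains $R$ of length $d$.
\item[(ii)] On the normalization of every integral curve in $X$ not contained in $D$, the Artin conductor of $\chi$ is at most the pullback of $D$.
\end{itemize}
\end{coro}

\begin{proof}
By local class field theory, (ii) says that $\chi\rho$ kills $K(R,D)$ for all $R$ of length one. The kernel of $\C(X,mD)\to\C(X,D)$ is generated by the $K(R,D)$ of length $d$ by definition. It is also generated by those of length one, by Theorem~\ref{wiesend}.
\end{proof}

\end{document}
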